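\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HJ}{\mathcal{O}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{Jump hierarchies over recursive comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03F35, 03D55; Secondary 03B30, 03E35}

\begin{abstract}
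Lutz and Walsh proved in $\ACA_0$ that the hyperjump hierarchy has no descending sequence. We lower the base theory to $\RCA_0$ and extend the theorem through the analytical hierarchy. For every $k\geq1$, $\RCA_0$ proves that there is no sequence in which the $\Sigma^1_k$ jump of each real is a $\Sigma^1_k$ singleton relative to the preceding real. We then show that this formulation is sharp in two respects. If the hyperjump is only required to decide formulas in Kleene normal form, the theorem fails in an $\omega$-model of $\WKL_0$. If ``$\Sigma^1_k$ singleton'' is replaced by ``$\Delta^1_k$,'' it is provable in $\PCA_0$ but not in $\ATR_0$ when $k=2$, and it is not provable in $\ZF$ when $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how little is needed to prove that a jump hierarchy is well-founded. Our starting point is the main theorem of \cite{LW}.

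\begin{theorem}[Lutz--Walsh]\label{lw}
$\ACA_0$ proves that no sequence of reals $(A_n)_{n<\omega}$ satisfies $\HJ^{A_{n+1}}\leq_H A_n$ for all $n$.
\end{theorem}

That there is no such sequence follows from work of Spector \cite{Spector}, so the content of the theorem lies in its base theory. Suzuki and Yokoyama \cite{SY} recently gave a simpler proof, again in $\ACA_0$. We will replace $\ACA_0$ by $\RCA_0$ and treat all levels of the analytical hierarchy at once.

Below $\ACA_0$ one has to keep track of number quantifiers. For $k\geq1$ and $r\geq2$, a formula is $\Sigma^1_{k,r}$ if it consists of $k$ alternating set quantifiers, the first existential, followed by a matrix that is $\Pi^0_r$ if $k$ is odd and $\Sigma^0_r$ if $k$ is even. Let $\sigma_{k,r}(e,X)$ be a universal formula for this class, and put
\begin{align*}
J_{k,r}(X)&=\{e:\sigma_{k,r}(e,X)\},\\
B\leq_{k,r}A&\iff\exists e\,\forall X\,(\sigma_{k,r}(e,A\oplus X)\leftrightarrow X=B).
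\end{align*}
Over $\ACA_0$ the value of $r$ makes no difference: $J_{k,r}$ is the $\Sigma^1_k$ jump, which for $k=1$ is the hyperjump, and $B\leq_{k,r}A$ says that $B$ is a $\Sigma^1_k(A)$ singleton. In $\ZFC$ this is the usual $\Delta^1_k$ reducibility. An assertion such as $J_{k,r}(B)\leq_{k,r}A$ always includes the assertion that the jump exists.

\begin{theorem}\label{main}
Let $k\geq1$, $r\geq2$ and $(k,r)\neq(1,2)$. Then $\RCA_0$ proves that for every sequence of reals $(A_n)_{n<\omega}$ there is an $n$ such that no $m$ satisfies
\[
J_{k,r}(A_m)\leq_{k,r}A_n.
\]
In particular, it proves that no sequence satisfies $J_{k,r}(A_{n+1})\leq_{k,r}A_n$ for all $n$.
\end{theorem}

Since $B\leq_HA$ implies $B\leq_{1,3}A$, provably in $\RCA_0$, the case $(k,r)=(1,3)$ contains Theorem \ref{lw}.

The idea of the proof is that a descending sequence of hyperjumps would realize Yablo's paradox. We write down a $\Sigma^1_1$ statement that holds of an ill-founded real just in case it fails of all ill-founded reals sufficiently far below it. This argument needs a list of Turing indices for the reals involved, and $\RCA_0$ cannot extract such a list from a sequence. We get the list by asking a jump which indices occur in \emph{some} sequence of the right kind. That question is $\Sigma^1_{1,3}$, which explains the excluded case.

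The excluded case is Kleene normal form, in which the hyperjump only records which computable trees have paths. From now on we reserve the notation $\HJ^X$ for $J_{1,2}(X)$. Here a single Turing jump suffices, and it cannot be traded for weak K\"onig's lemma.

\begin{theorem}\label{normal}
\leavevmode
\begin{enumerate}
\item $\RCA_0$ proves that there is no sequence $A=(A_n)_{n<\omega}$ such that $(A\oplus\HJ^{A_1})'$ exists and $\HJ^{A_{n+1}}\leq_{1,2}A_n$ for all $n$.
\item There is an $\omega$-model of $\WKL_0$ in which some sequence satisfies $\HJ^{A_{n+1}}\leq_TA_n$ for all $n$.
\end{enumerate}
\end{theorem}

One can also define the reducibility one bit at a time. Write $\sigma_k$ and $J_k$ for $\sigma_{k,2}$ and $J_{k,2}$. Say that $B$ is $\Delta^1_k(A)$ if $B$ and its complement are defined by $\Sigma^1_{k,2}$ formulas whose only set parameter is $A$. Let $\WF_k$ state that there is no sequence in which $J_k(A_{n+1})$ exists and is $\Delta^1_k(A_n)$ for all $n$. Given $\Sigma^1_k$ choice, $\Delta^1_k$ sets are $\Sigma^1_k$ singletons, and $\WF_k$ follows from the theorems above. Without choice, the levels behave very differently.

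\begin{theorem}\label{pointwise}
\leavevmode
\begin{enumerate}
\item $\WF_1$ is provable in $\ACA_0$ and fails in an $\omega$-model of $\WKL_0$.
\item $\WF_2$ is provable in $\PCA_0$ and fails in an $\omega$-model of $\ATR_0$.
\item If $\ZF$ is consistent, it has a model in which $\WF_k$ fails for every $k\geq3$.
\end{enumerate}
\end{theorem}

This settles, for every $k$, which of the five standard subsystems prove $\WF_k$. We do not claim reversals, since these statements hold vacuously when no hyperjumps exist.

We discuss earlier work in \S\ref{earlier} and prove the main theorem in \S\ref{proof}. Theorems \ref{normal} and \ref{pointwise} are proved in \S\ref{kleene} and \S\ref{delta}. In \S\ref{beta} we use $\Sigma^1_2$ singletons to answer a question of Lutz and Walsh about $\beta$-models.

\section{Descending Sequences \& Diagonalization}\label{earlier}

\subsection{Arguments from ordinals}

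Spector \cite{Spector} showed that $\HJ^B\leq_HA$ implies $\omega_1^B<\omega_1^A$. In $\ZFC$ this also disposes of the higher levels, because if $J_k(B)$ is $\Delta^1_k(A)$ then $J_k(A)$ computes the hyperjump of $J_k(B)$. So, as in \cite{LW}, our positive results are new as statements about provability. Theorem \ref{pointwise} shows that the reduction to Spector's theorem conceals an essential use of choice.

\subsection{Arguments from self-reference}

Harrison \cite{Harrison} showed that there are sequences with $A_{n+1}'\leq_TA_n$ for all $n$. Steel \cite{Steel} showed that no such sequence is generated by an arithmetical rule, and H. Friedman \cite{Friedman} derived this from the second incompleteness theorem. Lutz and Walsh adapted Friedman's method, using coded $\beta$-models to show that $\ACA_0$ together with a descending sequence proves its own consistency. Suzuki and Yokoyama also argue with $\beta$-models.

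Our proof uses neither models nor ordinals. It is closer to Steel's recursion-theoretic argument, and its logical pattern is due to Yablo \cite{Yablo} and to Visser \cite{Visser}, who used it to rule out descending hierarchies of truth predicates. From Lutz and Walsh we take the idea of using a $\Sigma^1_1$ question to replace an arbitrary descending sequence by a simple one.

\subsection{Countermodels}

Our countermodels are assembled from classical tools, which we credit as they appear. In related work, Ichikawa \cite{Ichikawa} has shown that, consistently with $\ZF$, neither $\Sigma^1_3$ nor $\Pi^1_3$ has the second separation property on $\omega$.

\section{The Main Theorem}\label{proof}

\subsection{Outline of proof}

We first consider families of reals that are given by a list of indices relative to a single oracle whose hyperjump exists. A diagonal argument shows that such a family has a minimal element. Then, given an arbitrary sequence with no minimal term, we go four steps down the sequence. This supplies enough jumps to produce a list of indices with no minimal element.

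\subsection{Useful facts}

Fix $k\geq1$ and $r\geq2$, and write $\sigma$, $J$ and $\leq$ for $\sigma_{k,r}$, $J_{k,r}$ and $\leq_{k,r}$. We identify formulas that are equivalent over $\RCA_0$, and we call $\Sigma^1_{1,2}$ formulas \emph{simple}. We write $X_n$ for the $n$th column of $X$, and $[d]^Y$ for the set whose characteristic function is $\Phi_d^Y$, when there is one. See \cite{Simpson} for background.

\begin{proposition}\label{closure}
The class $\Sigma^1_{k,r}$ is closed under conjunction, disjunction and existential quantification over numbers and sets. It contains the simple formulas. If $(k,r)\neq(1,2)$, it contains $\Sigma^1_{1,3}$.
\end{proposition}

\begin{proof}
Like set quantifiers can be merged by pairing. A number quantifier can be replaced by a quantifier over nonempty sets $V$, with $\min V$ in place of the number. Since $r\geq2$, this does not raise the complexity of the matrix. These two operations give the closure properties and the inclusions $\Sigma^1_{k,r}\subseteq\Sigma^1_{k,r+1}\subseteq\Sigma^1_{k+1,r}$.
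\end{proof}

We build $\sigma$ from a universal $\Sigma^0_1$ formula in the usual way. Thus every $\Sigma^1_{k,r}$ formula $\varphi(x,X)$ has an \emph{index} $p$, for which $\RCA_0$ proves $\varphi(x,X)\leftrightarrow\sigma(\langle p,x\rangle,X)$.

\begin{proposition}[$\RCA_0$]\label{monotone}
\leavevmode
\begin{enumerate}
\item If $B\leq_TA$, or more generally $B\leq_HA$, then $B\leq A$.
\item If $J(A)$ exists, then $A\leq_T\HJ^A\leq_TJ(A)$.
\item If $J(A)$ exists and $B\leq A$, then $J(B)$ exists and $J(B)\leq_TJ(A)$. Moreover, for a fixed primitive recursive $u$, we have $J([d]^A)=[u(d)]^{J(A)}$ whenever $[d]^A$ is defined.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition $X=[d]^A$ is $\Pi^0_2$, as is the condition of being a jump hierarchy over $A$ along a given $A$-computable well-order. Such a hierarchy is unique: if two hierarchies differ at some level then they differ at a lower one, and repeated search would give a descending sequence. This proves (1). Part (2) follows from Proposition \ref{closure}. For (3), if $e$ witnesses $B\leq A$, then $\sigma(x,B)$ is equivalent to the $\Sigma^1_{k,r}$ formula $\exists X\,(\sigma(e,A\oplus X)\wedge\sigma(x,X))$. This reduction is uniform in $e$.
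\end{proof}

In $\RCA_0$, true $\Pi^0_2$ statements have Skolem functions. Hence there are uniformly $X$-computable trees $T^X_e\subseteq\omega^{<\omega}$ such that $\sigma_{1,2}(e,X)$ holds just in case $T_e^X$ has a path. The next fact is a form of Kleene's basis theorem.

\begin{proposition}[$\RCA_0$]\label{basis}
The formula ``$C$ is not $\HJ^B$'' is simple. If $\HJ^B$ exists, it computes a path through $T^B_e$ uniformly in $e\in\HJ^B$.
\end{proposition}

\begin{proof}
Choose a primitive recursive $t$ such that $\sigma_{1,2}(t(e,\tau),B)$ says that $T_e^B$ has a path extending $\tau$. If $C=\HJ^B$, then the following conditions hold.
\begin{enumerate}
\item[(i)] If $e\notin C$, then $T_e^B$ has no path.
\item[(ii)] If $e\in C$, then $t(e,\langle\rangle)\in C$. If $t(e,\tau)\in C$, then $\tau\in T^B_e$ and $t(e,\tau^\frown i)\in C$ for some $i$.
\end{enumerate}
Given (ii), we compute a path through $T_e^B$ for each $e\in C$ by always taking the least $i$. So (i) and (ii) together characterize $\HJ^B$. The negation of (i) is simple, and the negation of (ii) is $\Sigma^0_2$, hence simple.
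\end{proof}

\subsection{The diagonal argument}

\begin{definition}
A real $Y$ is \emph{deep} if $\HJ^Y$ exists and there is a function $f$ such that every $[f(n)]^Y$ is defined and
\[
\forall n\,\exists m\ \HJ^{[f(m)]^Y}\leq_T[f(n)]^Y.
\]
\end{definition}

Let $R^Y(d,a,i)$ say that $[d]^Y$ and $[a]^Y$ are defined and that $\Phi_i$ computes $\HJ^{[d]^Y}$ from $[a]^Y$. By Propositions \ref{closure} and \ref{basis}, its negation is simple. So $R^Y$ is computable from $\HJ^Y$, uniformly in $Y$.

\begin{proposition}[$\RCA_0$]\label{yablo}
No real is deep.
\end{proposition}

\begin{proof}
Write $B\ll Y$ if $B$ is deep and $\HJ^{\HJ^B}\leq_TY$. This relation is transitive by Proposition \ref{monotone}.

\begin{claim}
If $Y$ is deep, then there is some $B\ll Y$.
\end{claim}

Let $f$ witness that $Y$ is deep and write $F_n=[f(n)]^Y$. Choose $i$ and $j$ with $\HJ^{F_i}\leq_TF_0$ and $\HJ^{F_j}\leq_TF_i$, and let $B=F_j$. Then $\HJ^{\HJ^B}\leq_T\HJ^{F_i}\leq_TY$.

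The relation ``$[d]^B$ is defined and equals $F_n$'' is computable from $f\oplus\HJ^Y$. So there is a function $g$ enumerating those $d$ for which it holds for some $n$. If $F_n\leq_TB$ and $\HJ^{F_m}\leq_TF_n$, then also $F_m\leq_TB$. Therefore $g$ witnesses that $B$ is deep.

\begin{claim}
There is a number $\ell$ such that, whenever $\HJ^Y$ exists,
\[
\ell\in\HJ^Y\iff\forall B\ll Y\ (\ell\notin\HJ^B).
\]
\end{claim}

If $\HJ^B$ exists, then $B$ is deep just in case $\exists f\,\forall n\,\exists m,i\ R^B(f(m),f(n),i)$. This is a simple statement about $\HJ^B$. So there is a number $\delta$ such that, whenever $\HJ^{\HJ^B}$ exists, $B$ is deep if and only if $\delta\in\HJ^{\HJ^B}$. Let $\psi(x,z,Y)$ be the \emph{negation} of the following statement:
\begin{quote}
$z=\langle b,c,d\rangle$; the sets $B=[b]^Y$, $C=[c]^Y$ and $D=[d]^Y$ are defined; $C=\HJ^B$; $D=\HJ^C$; $\delta\in D$; and $\langle x,x\rangle\in C$.
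\end{quote}
By Propositions \ref{closure} and \ref{basis}, $\psi$ is simple. Let $p$ be its index. Next let $q$ be an index for the simple formula in $x$ and $Y$ which says that there is a sequence $(f_z)_z$ such that each $f_z$ is a path through $T^Y_{\langle p,\langle x,z\rangle\rangle}$. When $\HJ^Y$ exists, Proposition \ref{basis} shows that this formula is equivalent to $\forall z\,\psi(x,z,Y)$. Thus $\ell=\langle q,q\rangle$ is as required.

\medskip

Now suppose that $Y$ is deep and $\ell\in\HJ^Y$. Take $B\ll Y$. Then $\ell\notin\HJ^B$, so some $C\ll B$ has $\ell\in\HJ^C$. But $C\ll Y$, a contradiction. Hence $\ell\notin\HJ^Y$ for every deep $Y$. By the second claim, it follows that $\ell\in\HJ^Y$ for every deep $Y$. So there are no deep reals.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We reason in $\RCA_0$. Write $B\prec C$ for $J(B)\leq C$, and suppose that $A$ is a sequence such that for every $n$ there is an $m$ with $A_m\prec A_n$.

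Choose terms $B_4\prec B_3\prec B_2\prec B_1\prec B_0$ of the sequence. By repeated use of Proposition \ref{monotone}, the iterate $J^i(B_i)$ exists for $i=1,2,3,4$. Put $Y=J(B_4)$ and $Z=J(Y)$, so that $J(Z)$ and $J(J(Z))$ exist. We will contradict Proposition \ref{yablo} by showing that $Z$ is deep.

Recall that $J([a]^Y)=[u(a)]^Z$. It follows that
\[
E=\{a:[a]^Y\text{ is defined and }J([a]^Y)\leq_TY\}
\]
has a simple definition from $Z$. So $E$ exists and $E\leq_TJ(Z)$. Let $P(d,a)$ be the formula
\[
d\in E\wedge a\in E\wedge\exists i\ R^Z(u(d),u(a),i).
\]
It is $\Sigma^0_1$ in $E\oplus\HJ^Z$, and for $d,a\in E$ it says that $\HJ^{J([d]^Y)}\leq_TJ([a]^Y)$. Call a sequence $X$ \emph{closed} if
\[
\forall n\,\forall a\in E\ \bigl(X_n=[a]^Y\rightarrow\exists m\,\exists d\,(P(d,a)\wedge X_m=[d]^Y)\bigr).
\]

\begin{claim}
$A$ is closed.
\end{claim}

Suppose that $A_n=[a]^Y$ with $a\in E$, and choose $A_m\prec A_n$. By Proposition \ref{monotone},
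\[
A_m\leq_TJ(A_m)\leq_T\HJ^{J(A_m)}\leq_TJ(J(A_m))\leq_TJ(A_n)\leq_TY.
\]
So $A_m=[d]^Y$ for some $d\in E$, and $P(d,a)$ holds.

\begin{claim}
The set $S=\{a\in E:\exists X\,\exists n\,(X\text{ is closed and }X_n=[a]^Y)\}$ exists.
\end{claim}

For $a\in E$, the equation $X_n=[a]^Y$ says that no convergent computation disagrees with $X_n$, which is $\Pi^0_1$. Hence being closed is $\Pi^0_3$, and the definition of $S$ is $\Sigma^1_{1,3}$ in the parameter $V=Y\oplus E\oplus\HJ^Z$. Since $V\leq_TJ(Z)$, the set $J(V)$ exists. Since $(k,r)\neq(1,2)$, it computes $S$.

\medskip

By the first claim, $S$ contains a $Y$-index for $B_4$. By the definition of closedness, for every $a\in S$ there is a $d\in S$ with $P(d,a)$. So if $f$ enumerates $S$, then $u\circ f$ witnesses that $Z$ is deep.
\end{proof}

\section{Kleene Normal Form}\label{kleene}

\begin{proof}[Proof of Theorem \ref{normal}(1)]
Follow the preceding proof with $(k,r)=(1,2)$ and $B_i=A_i$. Only its second claim is unavailable. But $Y\leq_T\HJ^{A_1}$, so the class $\{a\in E:\exists n\ A_n=[a]^Y\}$ is $\Sigma^0_1$ in $E$ and $(A\oplus\HJ^{A_1})'$. Since $A$ is closed, an enumeration of this class can serve as $f$.
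\end{proof}

For the second part we start with a descending sequence from a nonstandard model. We then hide the reductions by changing each term finitely, as in the usual construction of an exact pair.

\begin{proof}[Proof of Theorem \ref{normal}(2)]
Let $K$ be a countable $\omega$-model of a large finite fragment of $\ZFC$ in which some ill-founded computable linear order is well-ordered. Such a model exists because the set of indices of computable well-orders is not $\Sigma^1_1$. Iterate the hyperjump along this order inside $K$, and choose an external descending sequence of stages. We obtain reals $B_n\in K$ with $K\vDash\HJ^{B_{n+1}}\leq_TB_n$. In particular, $B_n\leq_TB_0$ for all $n$.

Let $\mathcal{C}$ be the collection of $B_0$-computable linear orders that are well-ordered in $K$. None of them has a $B_0$-computable descending sequence.

\begin{claim}
There is a sequence $A$ such that each $A_n$ differs finitely from $B_n$ and $A$ computes no descending sequence in any member of $\mathcal{C}$.
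\end{claim}

A condition specifies finitely many columns $A_0,\dots,A_{n-1}$, as finite variants of $B_0,\dots,B_{n-1}$, together with finitely many other bits of $A$. Every condition is computable from $B_0$ and can be extended to specify the next column.

Fix a condition $p$, a functional $\Phi$ and an order $\Lambda\in\mathcal{C}$. It suffices to find an extension of $p$ which ensures that $\Phi^A$ is not a descending sequence in $\Lambda$. Suppose there is none. By the use principle, every extension of $p$ by finitely many bits then has further such extensions on which $\Phi$ outputs arbitrarily long finite descending sequences. By searching for these one after another, $B_0$ computes an infinite descending sequence in $\Lambda$. This contradiction proves the claim.

\medskip

By iterating the hyperimmune-free basis theorem of Jockusch and Soare \cite{JS}, we find an $\omega$-model $\M$ of $\WKL_0$ that contains $A$ and in which every function is bounded by an $A$-computable function. Let $C_n$ be $\HJ^{A_{n+1}}$ as computed in $K$. Then $C_n\leq_TA_n$, and we check that $\M\vDash C_n=\HJ^{A_{n+1}}$.

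Let $T=T_e^{A_{n+1}}$. If $e\in C_n$, then $T$ has a $C_n$-computable path, which lies in $\M$. If $e\notin C_n$, then the Kleene--Brouwer order of $T$ belongs to $\mathcal{C}$. Suppose that $T$ nevertheless has a path in $\M$, bounded by $g\leq_TA$. Let $\tau_i$ be the rightmost node of $T$ of length $i$ that is bounded by $g$. Then $\tau_{i+1}$ either extends $\tau_i$ or lies to its left. So $(\tau_i)_i$ is an $A$-computable descending sequence in the Kleene--Brouwer order, contrary to the claim.
\end{proof}

\section{$\Delta^1_k$ Reducibility}\label{delta}

\subsection{The positive results}

In a counterexample to $\WF_k$, the set $J_k(A_n)$ exists for all $n\geq1$. So, by Theorem \ref{main}, an extension of $\ACA_0$ proves $\WF_k$ provided it proves the following: if $J_k(A)$ exists and $B$ is $\Delta^1_k(A)$, then $B$ is a $\Sigma^1_k(A)$ singleton.

Write $B(m)=i$ as $\exists X\,\pi(m,i,X,A)$, where $\pi$ is $\Pi^1_{k-1}$. It is enough to find a sequence of witnesses for the bits of $B$, since $B$ is then the unique $C$ satisfying $\exists X\,\forall m\,\pi(m,C(m),X_m,A)$. For $k=1$, Proposition \ref{basis} provides the sequence. For $k=2$, Kondo's uniformization theorem, which is provable in $\PCA_0$ \cite[\S VI.2]{Simpson}, lets us assume that the witnesses are unique. Their join is then $\Sigma^1_2(A)$, so it is computable from $J_2(A)$.

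This proves the positive parts of Theorem \ref{pointwise}. The rest of part (1) follows from Theorem \ref{normal}(2).

\subsection{Jump inversion in the Sacks extension}

The two remaining countermodels follow one plan. We make $J_k(A)$ behave like the \emph{Turing} jump of $A\oplus Q$, where $Q$ is $\Delta^1_k(A)$. Then we import one of Harrison's descending sequences by an analogue of Friedberg's jump inversion.

Let $W=L[s]$ be an $\omega$-model of set theory that is a Sacks generic extension of its own $L$. (Only the first few power sets are needed.) We use two standard facts about Sacks forcing; see \cite{Sacks}. First, its restrictions to any two conditions are isomorphic, so the trivial condition decides all statements with parameters in $L$. Second, every real $A\in W\setminus L$ is itself Sacks generic and satisfies $L[A]=W$. Indeed, by Sacks's fusion argument, $A$ is the image of $s$ under a homeomorphism between perfect sets that is coded in $L$.

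Let $\U_0,\U_1,\dots$ be sets of reals of $W$, each definable in $W$ from ordinals. We do not assume that the sequence belongs to $W$. Put $U(A)=\{i:A\in\U_i\}$. A perfect tree $P\in L$ \emph{decides} $\U_i$ if its nonconstructible branches in $W$ lie all inside or all outside $\U_i$. By the second fact, this holds whenever $P$ decides the statement $\dot s\in\U_i$, so such trees are dense.

Let $P_{\langle\rangle}$ be the $<_L$-least perfect tree deciding $\U_0$. For $\tau\in2^{<\omega}$ and $j<2$, let $P_{\tau^\frown j}$ be the $<_L$-least perfect subtree of $P_\tau$ that decides $\U_{|\tau|+1}$ and whose stem extends $\mathrm{stem}(P_\tau)^\frown j$. Let $\varepsilon_\tau\in\{0,1\}$ record how $P_\tau$ decides $\U_{|\tau|}$. We call $(P_\tau,\varepsilon_\tau)_\tau$ the \emph{deciding system}.

\begin{proposition}\label{inversion}
Suppose that a real $Q\in L$ computes the deciding system. Then $W$ contains a sequence $(A_n)_{n<\omega}$ of nonconstructible reals such that $U(A_{n+1})'\leq_TA_n\oplus Q$ for all $n$.
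\end{proposition}

\begin{proof}
By Harrison's theorem \cite{Harrison}, relativized, $W$ contains a sequence $(H_n)_n$ with $Q\oplus s\leq_TH_n$ and $H_{n+1}'\leq_TH_n$ for all $n$. Let $A_n$ be the unique common branch of the trees $P_{H_n\upharpoonright i}$ for $i<\omega$. By following the stems we compute $H_n$ from $A_n\oplus Q$. As $Q\in L$ and $s\notin L$, it follows that $A_n\notin L$. Hence $i\in U(A_n)$ if and only if $\varepsilon_{H_n\upharpoonright i}=1$, and so $U(A_n)\leq_TH_n$. Thus $U(A_{n+1})'\leq_TH_{n+1}'\leq_TH_n\leq_TA_n\oplus Q$.
\end{proof}

In both applications $Q$ will be a complete theory. We will find an $\omega$-model of $\ACA_0$ that contains $Q$ and $(A_n)_n$ and in which, for all $n$:
\begin{enumerate}
\item[(a)] $J_k(A_n)=\{e:\exists m\ \langle m,e\rangle\in U(A_n)\}$;
\item[(b)] $Q$ is $\Sigma^1_k(A_n)$.
\end{enumerate}
This suffices to refute $\WF_k$. By (a), $J_k(A_{n+1})\leq_TA_n\oplus Q$. Since $Q$ is complete, any finite amount of positive and negative information about $Q$ is equivalent to the membership of a single sentence in $Q$. So by (b), every set computable from $A_n\oplus Q$ is $\Delta^1_k(A_n)$ in the model.

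\subsection{The second level}

In a model of $\ATR_0$, $\Sigma^1_2$ truth is governed by the ordinals. We will take the ordinals of our model to be a cut determined by a descending sequence of indiscernibles.

We first isolate a closure condition on cuts, by a boundedness argument in the style of Girard \cite{Girard}. Assign to each $\Sigma^1_1$ formula $\varphi(Z)$, with no other free variables, a uniformly $Z$-computable tree by the Kleene normal form theorem. Arrange that the tree of ``$Z_j$ has a path'' is $Z_j$ itself whenever $Z_j$ is a tree. Let $|\varphi(Z)|$ be the rank of the assigned tree, where ill-founded trees have rank $\infty$.

For a linear order $\alpha$, consider the tree on $\omega\times\alpha$ of finite attempts to produce all of the following:
\begin{itemize}
\item a proof in $\ATR_0$ of a sentence $\forall Z\,(\varphi_0(Z)\wedge\varphi_1(Z)\rightarrow\exists x\,\psi(x,Z))$, where $\varphi_0$, $\varphi_1$ and $\psi$ are $\Sigma^1_1$;
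\item a real $Z$ and paths through the trees of $\varphi_0(Z)$ and $\varphi_1(Z)$;
\item for each $m$, an order-reversing map from the tree of $\psi(m,Z)$ into $\alpha$.
\end{itemize}
Let $D(\alpha)$ be its Kleene--Brouwer order. Since $\ATR_0$ is sound, $D$ takes well-orders to well-orders, so it is a computable dilator. We use the same letter for the induced function on ordinals. For formulas as in the first item and any $Z$,
\begin{equation}\label{bound}
\forall m\ |\psi(m,Z)|<\alpha\quad\Longrightarrow\quad\min(|\varphi_0(Z)|,|\varphi_1(Z)|)\leq D(\alpha).
\end{equation}
Indeed, fixing the proof, the real and the rank functions embeds the product of the two trees into the tree of attempts.

Every computable normal dilator has a computable derivative, which is a dilator whose values enumerate the fixed points of the original. This construction goes back to Aczel; see Freund and Rathjen \cite{FR}. Let $G$ be the derivative of $\gamma\mapsto\sum_{\eta<\gamma}(1+D(\eta)+1)$. Thus $G$ is a computable functor on linear orders, it induces a normal function on ordinals, and $\eta<G(\xi)$ implies $D(\eta)<G(\xi)$.

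\begin{proof}[Proof that $\WF_2$ fails in an $\omega$-model of $\ATR_0$]
The existence of a countable such model is a $\Sigma^1_1$ statement, so we may assume $V=L$. Let $\theta$ be a sufficiently large regular cardinal. By the Erd\H{o}s--Rado theorem, as in Morley's method \cite{Morley}, some elementary extension of $L_\theta$ contains ordinals $c_0>c_1>\cdots$ with two properties. They are indiscernible over the reals of $L_\theta$, and each finite tuple of them has the same type over those reals as some tuple from $\{c<\theta:L_c\prec L_\theta\}$.

Let $Q$ be the parameter-free type of $(c_n)_n$. This is a real, so it belongs to $L_\theta$. Let $K_0$ be the Skolem hull of $Q$ and the $c_n$. By the second property, $K_0$ is a countable $\omega$-model and its $L_{c_0}$ is an elementary submodel of it. Together with indiscernibility, this gives
\begin{equation}\label{type}
\phi(v_0,\dots,v_{n-1})\in Q\iff L_{c_0}\vDash\phi(c_1,\dots,c_n).
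\end{equation}

For a decreasing tuple $\vec\gamma=(\gamma_0,\dots,\gamma_n)$ of ordinals of $K_0$, put
\[
\alpha(\vec\gamma)=\omega^{\gamma_0}+\dots+\omega^{\gamma_n},\qquad\beta(\vec\gamma)=\alpha(\vec\gamma)+\omega^{\gamma_n}.
\]
The Cantor normal form of any ordinal in $[\alpha(\vec\gamma),\beta(\vec\gamma))$ begins with the exponents $\vec\gamma$. Let $\alpha_n$ and $\beta_n$ be these values at $(c_0,\dots,c_n)$, and let
\[
I=\{\eta:\eta<G(\alpha_n)\text{ for some }n\}.
\]
This cut contains $c_0$ and is closed under $D$. The $\alpha_n$ strictly increase and the $\beta_n$ strictly decrease. No ordinal lies in all of the intervals $[\alpha_n,\beta_n)$, since Cantor normal forms in an $\omega$-model are finite. As $G$ is normal, it follows that
\begin{equation}\label{above}
\eta\notin I\iff\eta\geq G(\beta_n)\text{ for some }n.
\end{equation}
In particular, $I$ has no least upper bound. Moreover,
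\begin{equation}\label{detect}
G(\alpha(\vec\gamma))\in I\text{ and }G(\beta(\vec\gamma))\notin I\iff\vec\gamma=(c_0,\dots,c_n),
\end{equation}
because the left side says that $\alpha_m\in[\alpha(\vec\gamma),\beta(\vec\gamma))$ for all large $m$.

Write $\sigma_2(e,A)$ in the form ``there is an $X$ such that the tree $T(e,A,X)$ is well-founded.'' Let $S(e,A,\eta)$ be the Shoenfield tree of attempts to produce $X$ together with an order-reversing map from $T(e,A,X)$ into $\eta$. In a Sacks extension $W=K_0[s]$, let
\[
\U_{\langle m,e\rangle}=\{A:\rank S(e,A,G(\alpha_m))\geq G(\beta_m)\}.
\]
Using the forcing relation, each $P_\tau$ and $\varepsilon_\tau$ is definable in $K_0$ from finitely many $c_n$, by a formula computable from $\tau$. So $Q$ computes the deciding system. Let $(A_n)_n$ be given by Proposition \ref{inversion}.

Choose an ordinal $\lambda>c_0$ of $W$ closed under addition, exponentiation and $G$. Let $K$ be a generic extension of $W$ in which $\lambda$ is countable, and identify $\lambda$ with a well-order of $\omega$ in $K$. Take $Z\in K$ whose columns include the following objects, for all $e,n$ and all $\eta,\vec\gamma$ below $\lambda$:
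\begin{itemize}
\item $Q$, the sequence $(A_n)_n$, and the order $\lambda$ with the three operations on it;
\item the trees $S(e,A_n,\eta)$;
\item the trees of descending sequences in the linear orders $\eta$, $G(\alpha(\vec\gamma))$ and $G(\beta(\vec\gamma))$, as computed from $\lambda$;
\item the codes for $L_\eta$, with their satisfaction relations, obtained by arithmetical transfinite recursion along $\lambda$.
\end{itemize}

\begin{claim}
There is an $\omega$-model $\M$ of $\ATR_0$ containing $Z$ such that a tree $Z_j$ is well-founded in $\M$ if and only if its rank in $K$ belongs to $I$.
\end{claim}

We imitate the construction of $\beta$-models by Gandy forcing. Call a $\Sigma^1_1$ sentence about $Z$ \emph{large} if its rank in $K$ is not in $I$. Sentences true in $K$ are large. The sentence $0=1$ is not, since its rank is standard.

Suppose that $\varphi_0$ and $\varphi_1$ are large and that $\ATR_0$ proves $\varphi_0\wedge\varphi_1\rightarrow\exists x\,\psi(x)$. Then some $\psi(m)$ is large. For otherwise $\sup_m(|\psi(m)|+1)$ belongs to $I$, because $I$ has no least upper bound, and this contradicts \eqref{bound} and the closure of $I$ under $D$.

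Now add set constants $X^0,X^1,\dots$ to the language. A condition is an arithmetical sentence $p(Z,\vec X)$ such that $\exists\vec X\,p$ is large. By the last two paragraphs, every condition is consistent with $\ATR_0$ and can be strengthened so as to do any one of the following:
\begin{itemize}
\item decide a given arithmetical sentence, with a numerical witness if the outcome is existential;
\item name a witness for a given instance of a $\Pi^1_2$ theorem of $\ATR_0$;
\item name a witness for a given large sentence.
\end{itemize}
A sequence of conditions that performs all of these countably many tasks yields the arithmetical diagram of an $\omega$-model $\M$. It satisfies $\ATR_0$, which is $\Pi^1_2$ axiomatizable. The $\Sigma^1_1$ sentences about $Z$ that hold in $\M$ are exactly the large ones. In particular $Z$ is interpreted correctly, and the claim follows.

\begin{claim}
In $\M$, every well-order is isomorphic to some $\eta\in I$.
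\end{claim}

By the previous claim, $I$ is the well-founded part of $\lambda$ in the sense of $\M$. It is not a set of $\M$, since otherwise \eqref{detect} would put the descending sequence $(c_n)_n$ in $\M$, whereas $c_0\in I$. Given a well-order in $\M$, use arithmetical transfinite recursion to send each of its elements to the least unused element of $\lambda$, for as long as there is one. The range is an initial segment of $I$ that belongs to $\M$. It is therefore bounded in $I$, and so equal to some $\eta\in I$. Hence the recursion never stops early, and it gives the required isomorphism.

\medskip

It remains to verify (a) and (b). By the second claim, $\M\vDash\sigma_2(e,A_n)$ if and only if $S(e,A_n,\eta)$ has a path in $\M$ for some $\eta\in I$. By the first claim, this means that the rank of one of these trees is not in $I$. The ranks are monotone in $\eta$, so \eqref{above} gives (a).

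For (b), consider the following $\Sigma^1_2$ statement about a formula $\phi(v_0,\dots,v_{n-1})$:
\begin{quote}
there is a well-order $\gamma_0$ with elements $\gamma_1>\dots>\gamma_n$ such that $G(\alpha(\vec\gamma))$ is well-ordered, $G(\beta(\vec\gamma))$ is not, and $L_{\gamma_0}\vDash\phi(\gamma_1,\dots,\gamma_n)$.
\end{quote}
Its clauses are invariant under isomorphism, so in $\M$ we may take $\gamma_0\in I$. The code for $L_{\gamma_0}$ in $\M$ is then the one listed in $Z$, by the uniqueness of transfinite recursion. By the first claim and \eqref{detect}, the two clauses about $G$ hold in $\M$ exactly when $\vec\gamma=(c_0,\dots,c_n)$. So by \eqref{type}, the statement defines $Q$ in $\M$.
\end{proof}

\subsection{The higher levels}

\begin{proof}[Proof of Theorem \ref{pointwise}(3)]
Let $W=L[s]$ be a Sacks extension of $L$. It satisfies $\mathsf{GCH}$ and has the same cardinals as $L$. Put $\kappa_m=\aleph_m^L$. Let $(g_m)_m$ be generic over $W$ for the finite support product of the collapses $\Col(\omega,\kappa_m)$, and let $W_m=W[g_0,\dots,g_m]$. Let $N$ be the resulting Feferman--Levy model \cite[Theorem 10.6]{JechAC}. It satisfies $\ZF$, its reals are those that lie in some $W_m$, and $\omega_1^N=\sup_m\kappa_m$. Formulas of second order arithmetic will be evaluated in $N$.

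Call a real $X\in N$ \emph{full} if $s\in L[X]$. If $X$ is full, then for all large $m$ the model $W_m$ is a $\Col(\omega,\kappa_m)$-generic extension of $L[X]$, by the factor lemma for the collapse \cite[Chapter 26]{Jech}.

An \emph{$m$-cover} of $X$ is a real whose columns are exactly the reals of $L[X][g]$, for some $g\in N$ that is $\Col(\omega,\kappa_m)$-generic over $L[X]$. Covers exist in $N$ for every $m$, since the relevant dense sets and reals become countable in some $W_l$. If $X$ is full, every real of $N$ is a column of some cover of $X$.

\begin{claim}
The relations ``$C$ is an $m$-cover of $X$'' and ``$E$ lists the reals of $L[X]$'' are $\Sigma^1_3$.
\end{claim}

All subsets of $\kappa_m$ in $L$, $L[X]$ and $L[X][g]$ are constructed before $\omega_1^N$. So the following statements are $\Pi_1$ over the sets with countable transitive closure: $\kappa$ is a cardinal of $L$; $g$ is $\Col(\omega,\kappa)$-generic over $L[X]$; every real of $L[X][g]$ is a column of $C$. For a cardinal $\kappa$ of $L$, whether $\kappa=\kappa_m$ can be read off from $L_\kappa$. The statement that all columns of $C$ lie in some countable $L_\eta[X][g]$ is $\Sigma_1$. Thus the first relation is $\Sigma_2$ over these sets, and hence $\Sigma^1_3$ by the usual translation, which needs no choice. The second relation is treated in the same way, without $g$.

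\begin{claim}
For each formula $\varphi$ of second order arithmetic there is a formula $\varphi^*$ of set theory such that, whenever the join of $\vec X$ is full, $\varphi(\vec X)$ holds if and only if $L[\vec X]\vDash\varphi^*(\vec X)$.
\end{claim}

This is Solovay's homogeneity argument. We use induction on $\varphi$, allowing number parameters. The only nontrivial case is $\exists Y\,\psi(\vec X,Y)$. Let $\varphi^*$ say that some $\Col(\omega,\kappa_m)$ forces the existence of a real $Y$ with $L[\vec X,Y]\vDash\psi^*(\vec X,Y)$. If $\varphi^*$ holds, a generic in $N$ provides a witness for $\varphi$. Conversely, any witness lies in such an extension of $L[\vec X]$, and the collapse is weakly homogeneous. This proves the claim.

\medskip

For $j\geq3$, write $\sigma_j(e,X)$ as $\exists Y\,\pi_j(e,X,Y)$. For full $X$, let $U_j(X)$ be the set of pairs $\langle m,e\rangle$ such that some $m$-cover of $X$ has a column $Y$ satisfying $\pi_j(e,X,Y)$. By the second claim and weak homogeneity, ``some $m$-cover'' may be replaced by ``every $m$-cover.'' Also,
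\begin{equation}\label{union}
J_j(X)=\{e:\exists m\ \langle m,e\rangle\in U_j(X)\}.
\end{equation}

\begin{claim}
For each $j\geq2$ there is a $\Sigma^1_{j+1}$ formula that expresses $S=J_j(X)$ for all full $X$.
\end{claim}

For $j=2$, say that $\sigma_2(e,X)$ fails for all $e\notin S$ and that there is a sequence of witnesses for all $e\in S$. When $S=J_2(X)$, such a sequence exists in $L[X]$ by Shoenfield absoluteness.

Now let $j\geq3$. Given an $m$-cover $C$, whether $\langle m,e\rangle\in U_j(X)$ is uniformly arithmetical in $J_{j-1}(X\oplus C)$. Quantify existentially over $C$ and this jump. By the first claim and the induction hypothesis, both $U_j(X)$ and its complement are $\Sigma^1_j$, uniformly in $X$. Hence the relation $V=U_j(X)$ is $\Pi^1_j$, and \eqref{union} gives the claim.

\medskip

Fix $k\geq3$ and put $\U_i=\{X\in W\setminus L:i\in U_k(X)\}$. Every real $X\in W\setminus L$ has $L[X]=W$. So by the second claim, the sequence $(\U_i)_i$ is definable in $W$ without parameters. Let $\mathfrak{W}$ be the standard model of second order arithmetic of $W$, expanded by a separate predicate for each $\U_i$, and let $Q$ be its theory. Then $Q$ is definable in $W$, so $Q\in L$. Each $P_\tau$ and $\varepsilon_\tau$ is definable in $\mathfrak{W}$ by a formula computable from $\tau$, so $Q$ computes the deciding system. Let $(A_n)_n$ be given by Proposition \ref{inversion}. Condition (a) is \eqref{union}.

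For (b), let $\phi$ be a sentence in the language of $\mathfrak{W}$. Choose $l$ so that $\phi$ mentions only predicates $\U_{\langle m,e\rangle}$ with $m\leq l$. Suppose that $E$ lists the reals of $L[A_n]=W$, that $C^m$ is an $m$-cover of $A_n$ for each $m\leq l$, and that
\[
S=J_{k-1}(A_n\oplus E\oplus C^0\oplus\dots\oplus C^l).
\]
Such reals exist in $N$. By the first and third claims, these finitely many conditions are $\Sigma^1_k(A_n)$. Each $C^m$ is also an $m$-cover of every real in $W\setminus L$, and $S$ decides which columns of $E$ are constructible. So $S$ arithmetically defines a copy of the reduct of $\mathfrak{W}$ to the predicates in $\phi$.

Thus $\phi\in Q$ if and only if there are such reals for which the copy satisfies $\phi$. This is a $\Sigma^1_k(A_n)$ sentence computable from $\phi$. Hence (b) holds, and $\WF_k$ fails in $N$.
\end{proof}

\section{A Question About $\beta$-Models}\label{beta}

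A $\beta_n$-model is an $\omega$-model that is correct for $\Sigma^1_n$ statements about its members. Lutz and Walsh deduce from their theorem that a $\Sigma^1_n$ axiomatized theory with a $\beta_n$-model has a $\beta_n$-model which is not a $\beta_{n+1}$-model. In \S4.1 of the arXiv version of \cite{LW} they ask whether the definability hypothesis can be dropped. It cannot, already for $n=1$.

\begin{proposition}
There is a $\Sigma^1_2$ axiomatized theory that has exactly one $\beta$-model, and this model is a $\beta_2$-model.
\end{proposition}

\begin{proof}
Let $T$ consist of $\ACA_0$, all true $\Sigma^1_2$ sentences, and the statement that every set is the unique solution of $\sigma_2(e,\cdot)$ for some $e$. Let $\mathfrak{D}$ be the collection of $\Sigma^1_2$ singletons, that is, of $\Delta^1_2$ reals. By the Novikov--Kondo--Addison basis theorem, $\mathfrak{D}$ is a $\beta_2$-model. It therefore satisfies $T$.

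Let $\M$ be any $\beta$-model of $T$, and recall that $\Sigma^1_2$ statements true in $\M$ are true. If $X$ is the unique solution of $\sigma_2(e,\cdot)$, then $T$ says that there is a solution, so $X\in\M$. Conversely, every $X\in\M$ is the unique solution in $\M$ of some $\sigma_2(e,\cdot)$. Then $X$ really is a solution. It is the only one, since otherwise $T$ would say that there are two. Hence $\M=\mathfrak{D}$.
\end{proof}

\end{document}
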